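\documentclass[10pt,journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\below}{\trianglelefteq}

\begin{document}

\title{Paging and Registration for Random Walks:\\ Joint Optimality by Reflection\\
{\small }}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of a theorem of Hajek, Mitzel, and Yang: for a mobile station following a symmetric unimodal random walk in $\IZ$ or $\IR^d$, or a Gaussian random walk, nearest-location-first paging and distance threshold registration are jointly optimal. Pair each location with its mirror image, and within each pair search first the location nearer to the last report. It is shown that this change cannot increase the optimal cost of the mobile station, and that random mirrors sort any paging order. One argument covers the discrete and continuous models. Conditional distributions of the state, majorization theory, and Riesz's rearrangement inequality are not needed. The existence of jointly optimal reduced complexity laws for finite Markov models is obtained along the way.
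\end{abstract}

\section{Introduction}

A cellular network finds a mobile station (MS) by {\em paging} it, and the MS can shorten the search by {\em registering} its location from time to time. Both operations have a cost. The two policies are hard to optimize together, because the absence of a registration tells the network something about where the MS is.

Each policy is easy to optimize when the other is fixed. Cells should be paged in order of decreasing probability~\cite{Rose95}, and the best registration policy is found by dynamic programming~\cite{Madhow95}. Hajek, Mitzel, and Yang~\cite{HMY} showed that a pair of policies, each optimal against the other, can fail to be jointly optimal. For symmetric unimodal random walks they nevertheless identified a jointly optimal pair, extending the one-dimensional result of~\cite{Hajek02}.

The proof in~\cite{HMY} takes the viewpoint of the network. A dynamic program on conditional distributions first reduces the class of policies. An arbitrary registration policy is then replaced by a randomized, time-varying threshold policy with the same reporting probabilities, and the two sequences of conditional distributions are compared by majorization. The comparison rests on a series of combinatorial lemmas in $\IZ$ and on Riesz's rearrangement inequality in $\IR^d$. A second dynamic program removes the randomization and the time dependence. Majorization of conditional distributions has since become a standard method in remote estimation~\cite{Lipsa11,Nayyar13,Dutta25}. A different method is given by Molin and Hirche~\cite{Molin12} for scalar, finite-horizon, mean square estimation. They treat the estimates as free variables and prove that alternating optimization converges, by passing an inequality between mirror points through the sensor's Bellman equation. Their method exploits the fact that an estimate is a single number, whereas a paging order is an arbitrary ranking of the whole space.

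The proof given here stays with the viewpoint of the MS, and improves the paging policy directly by {\em polarization}, or two-point rearrangement. This is a classical tool~\cite{BT76}. The pairwise order in Section~\ref{sec:reflect} is of the kind used by Brock and Solynin~\cite{BS00} to compare solutions of differential equations, and polarization is applied to exit and hitting times in~\cite{BSch01,SW14}. Convergence of random polarizations is due to Van Schaftingen~\cite{VS06}, and Burchard and Fortier~\cite{BF13} prove it by estimating the expected drop of a monotone quantity. Lemma~\ref{lemma:sort} is a one-sided version with a short proof along those lines. The contribution of this paper is the observation that polarization of paging orders passes through the Bellman equation of the MS. That one fact yields both the optimal paging order and the threshold form of registration. No result of the papers just cited is assumed.

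Section~\ref{sec:model} describes the model. Section~\ref{sec:joint} reduces the problem to a single reporting cycle. The main result, Proposition~\ref{prop:main}, is stated and proved in Section~\ref{sec:walk}, and Section~\ref{sec:conclusion} concludes.

\section{Network Model}\label{sec:model}

\subsection{Motion and paging orders}

The model is that of~\cite{HMY}. The state of the MS is a Markov process $(X(t):t\geq 0)$ on a set $S$, and its initial state $x_0$ is known to the network. Write $PF(x)=E[F(X(1))\mid X(0)=x]$. Either $S$ is finite, or $S$ is $\IZ$ or $\IR^d$ and $X$ is a random walk. Let $\mu$ denote counting measure on $\IZ$ or Lebesgue measure on $\IR^d$. All functions are Borel, and $0\cdot\infty=0$.

A {\em paging order} is a nonnegative function $r$ on $S$, where $r(x)$ is the amount of searching needed to find an MS in state $x$. If $S$ is finite, the states are grouped into cells, and $r(x)$ is the position of the cell of $x$ in some ordering of the cells. On $\IZ$, $r$ is a bijection onto $\{1,2,\ldots\}$. On $\IR^d$, $r$ satisfies $\mu\{r\leq\gamma\}=\gamma$ for all $\gamma\geq0$.

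\subsection{Policies and cost}

At each time $t\geq 1$ the MS first moves to $X(t)$. It is then paged with probability $\lambda\in(0,1]$, independently of the motion and of the past. A page using order $r$ costs $\cP r(X(t))$, where $\cP>0$. If the MS is not paged, it may register at cost $\cR\geq0$. A page or a registration is called a {\em report}, and it reveals $X(t)$ to the network. The network observes nothing except the reports.

A {\em paging policy} $u$ selects the order $u(t)$ as a function of the network's observations before time $t$. A {\em registration policy} $v$ selects the probability of registering at time $t$ as a function of $X(t)$ and the entire history before time $t$. Let $\cM_t$ denote the history of states and reports through time $t$, and let $K_t$ be the cost paid at time $t$. For a discount factor $\beta\in(0,1)$, set
\[
C(u,v)=E\Big[\sum_{t\geq1}\beta^tK_t\Big].
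\]
Let $c(x)$ be the infimum of $C(u,v)$ over all pairs when $x_0=x$. A pair attaining the infimum is {\em jointly optimal}. For a random walk, $c$ is a constant by translation invariance.

\section{Jointly Optimal Policies}\label{sec:joint}

\subsection{One reporting cycle}

Suppose the MS is charged $c(X(t))$ at its first report, in place of all later costs. It then faces an optimal stopping problem. For a paging order $r$, the Bellman operator of this problem acts on functions $F:S\to[0,\infty]$ by
\begin{equation}\label{eq:T}
T_rF=\beta P\big[\lambda(\cP r+c)+(1-\lambda)\min\{F,\cR+c\}\big].
\end{equation}
Given a sequence $\br=(r_1,r_2,\ldots)$ of paging orders, define
\begin{equation}\label{eq:V}
V_k^{\br}=\lim_{N\to\infty}T_{r_{k+1}}\cdots T_{r_N}0,\qquad k\geq0.
\end{equation}
The limit is increasing because $T_r$ is monotone, and monotone convergence gives $V^{\br}_{k-1}=T_{r_k}V^{\br}_k$. The next two lemmas are routine verification arguments.

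\begin{lemma}\label{lemma:lower}
For every state $x$, $c(x)\geq\inf_{\br}V_0^{\br}(x)$.
\end{lemma}
\begin{IEEEproof}
Fix $(u,v)$ and $x_0=x$. Let $\tau$ be the time of the first report, and let $Z=\beta^\tau(K_\tau+c(X(\tau)))$, with $Z=0$ if $\tau=\infty$. Once the history through time $\tau$ is fixed, the remainder of $(u,v)$ is a pair of policies for the initial state $X(\tau)$. Hence $C(u,v)\geq E[Z]$ by the Markov property.

The network sees no report before $\tau$, so there is a nonrandom sequence $\br$ with $u(t)=r_t$ on $\{\tau\geq t\}$. Fix $N$ and let $F_t=T_{r_{t+1}}\cdots T_{r_N}0$, with $F_N=0$. We claim that for $0\leq t\leq N$,
\[
E[Z\mid\cM_t]\geq\beta^tF_t(X(t))\quad\mbox{on }\{\tau>t\}.
\]
This is trivial for $t=N$. Assume it for $t$, and suppose that $\tau>t-1$ and $X(t)=y$. With probability $\lambda$ the MS is paged, and $Z=\beta^t(\cP r_t(y)+c(y))$. Otherwise, either it registers and $Z=\beta^t(\cR+c(y))$, or it does not and $Z$ has conditional mean at least $\beta^tF_t(y)$. Averaging over $y$ gives the claim for $t-1$. Taking $t=0$ and $N\to\infty$ yields $C(u,v)\geq V_0^{\br}(x)$.
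\end{IEEEproof}

\begin{lemma}\label{lemma:upper}
Suppose that for each state $i$ a sequence $\br^i$ is given, measurably in $i$, with $V_0^{\br^i}(i)\leq c(i)$. Count time $0$ as a report. Then the following pair is jointly optimal: $k$ steps after the last report, made in state $i$, the network uses the order $r^i_k$, and an unpaged MS in state $y$ registers if and only if $V_k^{\br^i}(y)>\cR+c(y)$.
\end{lemma}
\begin{IEEEproof}
Let $Y_t=V_k^{\br^i}(X(t))$, where $i$ and $k\geq0$ refer to the last report at or before time $t$. If there is a report at time $t$, then $Y_t\leq c(X(t))$ by hypothesis. Since the MS always selects the smaller term of the minimum in (\ref{eq:T}), the identity $V^{\br}_{k-1}=T_{r_k}V^{\br}_k$ gives
\[
\beta E[K_t+Y_t\mid\cM_{t-1}]\leq Y_{t-1}.
\]
Iterating, $E[\sum_{t=1}^N\beta^tK_t]\leq Y_0\leq c(x_0)$ for every $N$.
\end{IEEEproof}

\subsection{Reduced complexity laws}

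In~\cite{HMY}, nonrandomized policies whose paging order and registration set depend only on the last reported state and the time since that report are said to be given by {\em reduced complexity laws} (RCLs). The structure theorem of~\cite{HMY} follows at once from the two lemmas, although it is not needed in the next section.

\begin{prop}
If $S$ is finite, some pair of RCLs is jointly optimal.
\end{prop}
\begin{IEEEproof}
The sequences $\br$ form a product of finite sets, which is compact. By (\ref{eq:V}), $\br\mapsto V_0^{\br}(i)$ is a supremum of continuous functions, so it has a minimizer $\br^i$. Now apply Lemmas~\ref{lemma:lower} and~\ref{lemma:upper}.
\end{IEEEproof}

\section{Jointly Optimal Policies for Random Walks}\label{sec:walk}

\subsection{Symmetric random walks in $\IZ$ and $\IR^d$}

Let $S$ be $\IZ$ or $\IR^d$. Suppose the steps of $X$ are independent, with a common density $b$ relative to $\mu$ such that $b(x)$ is a nonincreasing function of $|x|$. Thus $PF(x)=\int b(x-y)F(y)\,d\mu(y)$. No moment condition is imposed.

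Put $o=1/4$ for $\IZ$ and $o=0$ for $\IR^d$, and define
\[
f^*(x)=\mu\{y\in S:|y-o|\leq|x-o|\}.
\]
On $\IZ$ this is the ping-pong order, which searches $0,1,-1,2,-2,\ldots$ in turn. On $\IR^d$ it searches expanding balls. {\em Nearest-location-first paging} uses the order $f^*(\cdot-i)$, where $i$ is the last reported state.

\begin{prop}[Hajek, Mitzel, and Yang]\label{prop:main}
Nearest-location-first paging is jointly optimal with a time-invariant registration policy of the following form, in which $x$ is the displacement since the last report.
\begin{itemize}
\item On $\IZ$, the MS registers if and only if $x\geq d_r$ or $x\leq-d_l$, where $d_l,d_r\geq1$ and $d_l\in\{d_r,d_r-1\}$.
\item On $\IR^d$, the MS registers if and only if $|x|\geq\eta$, for some $\eta\geq0$.
\end{itemize}
\end{prop}

Two lemmas are needed. The first shows that sorting the paging orders across one mirror cannot hurt, and the second shows that such steps suffice to reach $f^*$.

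\subsection{Reflecting the paging orders}\label{sec:reflect}

A {\em mirror} is a reflection $\sigma$ of $S$ together with a closed side $H$ of it that contains $o$. On $\IR^d$, $\sigma$ is the reflection in a hyperplane. On $\IZ$, $\sigma x=j-x$ for an integer $j$, and $H$ consists of the integers on the same side of $j/2$ as $o$, including $j/2$ if it is an integer. In both cases $0\in H$, and for $x,y\in H$,
\begin{equation}\label{eq:mirror}
f^*(x)\leq f^*(\sigma x),\qquad b(x-y)\geq b(x-\sigma y).
\end{equation}
If $x\neq y$ and $f^*(x)\leq f^*(y)$, there is a mirror with $x\in H$ and $\sigma x=y$.

The {\em polarization} of a paging order $r$ is
\[
r^H(x)=\begin{cases}\min\{r(x),r(\sigma x)\},&x\in H,\\ \max\{r(x),r(\sigma x)\},&x\notin H.\end{cases}
\]
It only exchanges values between mirror points, so it is again a paging order. Let $\br^H=(r_1^H,r_2^H,\ldots)$. For $F,G:S\to[0,\infty]$, write $F\below G$ if for all $x\in H$,
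\begin{align}
F(x)&\leq\min\{G(x),G(\sigma x)\},\label{eq:min}\\
F(x)+F(\sigma x)&\leq G(x)+G(\sigma x).\label{eq:sum}
\end{align}

\begin{lemma}[Reflection]\label{lemma:reflect}
For every mirror and every sequence $\br$, $V_0^{\br^H}\below V_0^{\br}$.
\end{lemma}
\begin{IEEEproof}
Clearly $r^H\below r$, and $M\below M$ for any constant $M$. The relation is preserved by nonnegative linear combinations and by limits. In view of (\ref{eq:T}) and (\ref{eq:V}), it remains to show that it is preserved by truncation at a constant and by $P$. Let $F\below G$ and $x\in H$.

Consider $\min\{F,M\}$ and $\min\{G,M\}$. Condition (\ref{eq:min}) is inherited, and so is (\ref{eq:sum}) if $G(x)$ and $G(\sigma x)$ are both at most $M$. Otherwise one of the two truncated values of $G$ equals $M$, so it is at least $\min\{F(\sigma x),M\}$, and the other is at least $\min\{F(x),M\}$ by (\ref{eq:min}).

Next, for $y\in H$ put $a(y)=b(x-\sigma y)$ and $h(y)=b(x-y)-a(y)$. Both are nonnegative by (\ref{eq:mirror}). With $\bar G(y)=G(y)+G(\sigma y)$, folding the integrals onto $H$ gives
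\begin{align*}
PG(x)&=\int_H\big[a(y)\bar G(y)+h(y)G(y)\big]\,d\mu(y),\\
PG(\sigma x)&=\int_H\big[a(y)\bar G(y)+h(y)G(\sigma y)\big]\,d\mu(y),
\end{align*}
where on $\IZ$ a fixed point of $\sigma$ is given weight $1/2$. The sum of the two is $\int_H(2a+h)\bar G\,d\mu$. The same formulas hold for $F$, and comparing integrands shows that $PF\below PG$.
\end{IEEEproof}

\subsection{Sorting by random reflections}

\begin{lemma}[Sorting]\label{lemma:sort}
For any sequence $\br$ there are mirrors $H_1,H_2,\ldots$ such that the sequences $\br^{(0)}=\br$, $\br^{(n)}=(\br^{(n-1)})^{H_n}$ satisfy, for every $k$,
\[
\liminf_{n\to\infty}r_k^{(n)}\geq f^*\quad\mu\mbox{-a.e.}
\]
\end{lemma}
\begin{IEEEproof}
Choose the mirrors independently at random. On $\IZ$, let $j$ have any fixed law with full support. On $\IR^d$, use the hyperplane $\{z:z\cdot e=s\}$, where $e$ is a uniform unit vector and $s$ is an independent standard normal variable, so that $\sigma x=x+2(s-x\cdot e)e$. By polar coordinates centered at $x$, the density of $\sigma x$ is bounded below on bounded sets. Thus in both cases, for each bounded set $D$ there is a function $\epsilon>0$ with
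\begin{equation}\label{eq:hit}
\Pr[\sigma x\in B]\geq\epsilon(x)\mu(B)\quad\mbox{for all }x\in S,\ B\subset D.
\end{equation}

Fix $k$ and rationals $0<\gamma<\gamma'$, and let
\[
A_n=\{r_k^{(n)}\leq\gamma\},\qquad D=\{f^*\leq\gamma'\}.
\]
If $A_n\not\subset D$, then $\mu(D\setminus A_n)\geq\delta$, where $\delta=\min\{1,\gamma'-\gamma\}$. Indeed, $\mu(A_n)\leq\mu(D)$ on $\IZ$, and $\mu(D)-\mu(A_n)=\gamma'-\gamma$ on $\IR^d$.

Let $\sigma$ be the next reflection. If a pair $\{x,\sigma x\}$ has just one point in $A_n$, polarization moves that point to the side $H_{n+1}$. If the pair has just one point in $D$, that point is on the side $H_{n+1}$, by (\ref{eq:mirror}). So no point leaves $D$, and
\begin{multline*}
\mu(A_n\setminus D)-\mu(A_{n+1}\setminus D)\\
=\mu\{x\in A_n\setminus D:\sigma x\in D\setminus A_n\}.
\end{multline*}
By (\ref{eq:hit}), the conditional mean of this drop given the first $n$ mirrors is at least $\delta\int_{A_n\setminus D}\epsilon\,d\mu$. The drops add up to at most $\mu(A_0)\leq\gamma$. Therefore
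\[
E\int_{S\setminus D}\epsilon(x)\,\#\{n:x\in A_n\}\,d\mu(x)\leq\gamma/\delta.
\]
So, with probability one, almost every $x$ with $f^*(x)>\gamma'$ lies in only finitely many $A_n$, and hence has $\liminf_n r_k^{(n)}(x)\geq\gamma$. Any realization for which this holds for all of the countably many triples $(k,\gamma,\gamma')$ has the required property.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:main}]
If $c=\infty$ every pair is optimal, so assume $c<\infty$. For the constant sequence $(f^*,f^*,\ldots)$, the functions in (\ref{eq:V}) all equal $V=\lim_NT_{f^*}^N0$.

Let $\br$ be arbitrary, and take $\br^{(n)}$ from Lemma~\ref{lemma:sort}. Every mirror has $0\in H$, so Lemma~\ref{lemma:reflect} and (\ref{eq:min}) give, for all $n$ and $N$,
\[
V_0^{\br}(0)\geq V_0^{\br^{(n)}}(0)\geq\big(T_{r_1^{(n)}}\cdots T_{r_N^{(n)}}0\big)(0).
\]
By Fatou's lemma, applied $N$ times, the limit inferior of the right side as $n\to\infty$ is at least $(T_{f^*}^N0)(0)$. Hence $V_0^{\br}(0)\geq V(0)$, and Lemma~\ref{lemma:lower} yields $V(0)\leq c$. Now apply Lemma~\ref{lemma:upper} with $r^i_k=f^*(\cdot-i)$. It shows that nearest-location-first paging is jointly optimal with the policy that registers when the displacement leaves the set
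\[
W=\{x:V(x)\leq\cR+c\}.
\]

It remains to identify $W$. Since $(f^*)^H=f^*$, Lemma~\ref{lemma:reflect} gives $V\below V$ for every mirror. Thus $V(x)\leq V(y)$ whenever $f^*(x)\leq f^*(y)$. Also $0\in W$, because $V(0)\leq c$, and $W$ is bounded, because $V(x)\geq\beta\lambda\cP\,(Pf^*)(x)\to\infty$ as $|x|\to\infty$. On $\IZ$, $W$ is therefore a nonempty finite initial segment of $0,1,-1,2,-2,\ldots$, which is the stated form. On $\IR^d$, $W$ is a ball centered at $0$, and its boundary is visited with probability zero.
\end{IEEEproof}

\subsection{Gaussian random walk in $\IR^d$}

As in~\cite{HMY}, the Gaussian case follows by a change of coordinates. Let the steps have mean $m$ and positive definite covariance matrix $\Sigma$. Then $\Sigma^{-1/2}(X(t)-x_0-tm)$ is a walk with standard normal steps. The change of coordinates is known to both parties and scales all volumes by one factor, so it only replaces $\cP$ by $\cP\sqrt{\det\Sigma}$. Proposition~\ref{prop:main} therefore gives the following jointly optimal pair. If the last report was made $k$ steps ago in state $i$, the network searches locations $y$ in increasing order of $|\Sigma^{-1/2}(y-i-km)|$, and the MS registers when this quantity, evaluated at its own location, is at least a fixed threshold $\eta$.

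\section{Conclusions}\label{sec:conclusion}

The joint optimality theorems of~\cite{HMY} follow from the stopping problem of the MS alone. For random walks, the information carried by the absence of a registration never has to be computed. It is enough that the Bellman operator preserves two inequalities between mirror points.

The sorting step relies on the fact that any two locations are exchanged by a reflection. This fails on the grid $\IZ^2$, and the argument does not identify jointly optimal policies there.

\end{document}
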